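# Vertex connectivity of 1-plane graphs without ×-crossings: two short proofs by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl and Murali proved that the vertex connectivity of a 1-plane graph without ×-crossings can be computed in linear time. They derived this from a structure theorem: every minimal vertex cut runs alongside a separating cycle of the radial graph. We give short, independent proofs of both theorems. The algorithm turns out to need no structure theorem. By parity, a cut in the interior of a band of breadth-first levels is a cut of the whole graph, and by pigeonhole some band shows a minimum cut. The structure theorem follows from a single 2-colouring of the edges of the planarization.

## 1. Introduction

### Definitions

We follow the conventions of [4]. The graph $G$ is connected and loopless, has at least two vertices, and may have parallel edges. A *vertex cut* is a set $S$ of vertices such that $G-S$ is disconnected. If $S$ is an inclusion-minimal vertex cut, then each $s\in S$ has a neighbour in every component of $G-S$, since otherwise $S\setminus\{s\}$ would be a vertex cut.

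A graph is *1-plane* if it is drawn in the plane with each edge crossed at most once. Crossing edges have no common end, so a crossing has four *endpoints*. It is an *×-crossing* if no edge joins an end of one of its two edges to an end of the other. Having no ×-crossings therefore means:

> **(★)** The four endpoints of each crossing induce a connected subgraph of $G$.

The *planarization* $P$ is the plane graph obtained by making each crossing a vertex. The plane graph $\Lambda$ is obtained from $P$ by placing a *face vertex* in each face and joining it to the vertices on the boundary of that face, once for each incidence. The added edges form the *radial graph* $R$. A *fence* is a cycle of $R$, possibly of length two, with a vertex of $G$ strictly inside and a vertex of $G$ strictly outside. We write $N_P[X]$ for the closed neighbourhood of $X$ in $P$.

### The theorems

**Theorem 1** (Biedl and Murali [4]). *The vertex connectivity of a 1-plane graph $G$ without ×-crossings can be computed in linear time. If $G$ is not complete, a minimum vertex cut can be found in the same time.*

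As in [4], the drawing is given by the rotation system of $P$.

**Theorem 2** (Biedl and Murali [4]). *Let $S$ be a minimal vertex cut of a 1-plane graph $G$ without ×-crossings. Then there is a fence $C$ such that, with $X=V(C)\cap V(P)$,*
$$X\cap V(G)\subseteq S,\qquad X\subseteq N_P[S],\qquad S\subseteq N_P[X].$$

In the language of [4], the last two inclusions say that $C$ *skirts along* $S$.

### Previous proofs

Eppstein [8] proved the planar case of Theorem 1 by searching for short separating cycles in the radial graph.

Biedl and Murali [4] first prove Theorem 2 for drawings in which every crossing induces $K_4$. They reduce the general case to this one through two successive modifications of the graph and a classification of crossings. For Theorem 1, they deduce that a minimum cut has bounded diameter in $\Lambda$ and encode it as a *co-separating triple*. They then construct, for each band of breadth-first levels, extra edges that record the connectivity outside the band. Finally they prove that triples can be projected to these augmented bands and lifted back, and they search for triples with Courcelle's theorem.

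Biedl, Bose and Murali [5] simplified the structural part and extended it to all drawings of bounded *ribbon radius*. Their proof still shows that a minimum cut has small diameter in $\Lambda$, and then uses the algorithmic framework of [4].

Korhonen [10] finds a vertex cut of size less than $k$ in any graph, if one exists, in time $k^{O(k^2)}n+O(m)$. This implies Theorem 1, even when ×-crossings are allowed. The proof goes through $k$-lean tree decompositions and is much longer.

### What is new

Our contribution is the two proofs.

* **Theorem 1** is proved without fences, co-separating triples, or any bound on the diameter of a cut. The algorithm looks for ordinary vertex cuts in induced subgraphs of $G$ and records nothing about the rest of the graph. Its entire correctness proof is Lemmas 3–5.
* **Theorem 2** is proved directly in the given drawing, without modifying the graph, classifying crossings, or first treating a special case.

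Several ingredients are borrowed. Shifting is due to Baker [3], and the overlapping bands are as in [8]. Replacing crossings by their endpoints in a tree decomposition is standard and is also done in [4]. Controlling cuts through generators of the cycle space is an idea of Babson and Benjamini [2] and Timár [12]. Jacobs, Knappe and Kurkofka [9, §4] use it to compare local and global separators when the generators are short. Our generators can be arbitrarily long, but each spans only a few levels.

### Standard facts used

The proof of Theorem 1 uses the following facts and textbook dynamic programming on tree decompositions. The proof of Theorem 2 uses only elementary plane topology.

* **(F1)** A simple 1-planar graph on $n\ge3$ vertices has at most $4n-8$ edges [11]. Hence a non-complete 1-planar graph has a vertex cut of size at most 7, namely the neighbourhood of a vertex with the fewest neighbours.
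* **(F2)** Counting edges modulo 2, every closed walk of a connected plane graph is a sum of face boundaries [7, Chapter 4].
* **(F3)** Given a planar graph with a rooted spanning tree of constant depth $d$, a tree decomposition of width at most $3d$ can be computed in linear time [3; 8, Lemma 4].

## 2. Proof of Theorem 1

### The algorithm

Run a breadth-first search in $\Lambda$ from any root. The *level* of a vertex is its distance from the root. An edge of $G$ is a path of length at most 2 in $\Lambda$, so the levels of its ends differ by at most 2.

For each integer $i$, the *window* $G_i$ is the subgraph of $G$ induced by its vertices on the 57 levels $i,\dots,i+56$. The *margin* of $G_i$ consists of its vertices on the first four and the last four of these levels. An *inner cut* is a vertex cut of a connected component of some window that avoids the margin of that window.

> **Algorithm.** Return a smallest inner cut. If there is none, report that $G$ is complete.

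We show that every inner cut is a vertex cut of $G$ (Lemma 4), and that a non-complete $G$ has an inner cut no larger than its minimum vertex cut (Lemma 5). Together these prove that the algorithm is correct.

### Correctness

Call a walk in $G$ *flat* if the levels of any two of its vertices differ by at most 4. Given $F\subseteq E(G)$, call a walk *even* or *odd* according to the number of times it traverses edges of $F$.

**Lemma 3.** *If all flat closed walks of $G$ are even, then all closed walks of $G$ are even.*

*Proof.* For each crossing $x$, choose one endpoint $\bar x$. By (★), for each endpoint $u$ of $x$ we can choose a path $Q_{xu}$ in $G$ from $\bar x$ to $u$ that visits only endpoints of $x$. A closed walk $W$ of $P$ becomes a closed walk $\overline W$ of $G$ when we replace each crossing $x$ by $\bar x$, and each edge $xu$ at that crossing by $Q_{xu}$. The parity of $\overline W$ is a sum of fixed contributions, one for each edge traversed by $W$.

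If $W$ bounds a face, then every vertex of $\overline W$ is within distance 2 in $\Lambda$ of the face vertex. So $\overline W$ is flat, and hence even. By (F2), $\overline W$ is even for every closed walk $W$ of $P$.

Now let $U$ be a closed walk of $G$, and let $W$ be the walk it traces in $P$. Then $\overline W$ arises from $U$ by replacing each crossed edge $uv$, with crossing $x$, by the detour from $u$ to $v$ along $Q_{xu}$ and $Q_{xv}$. The edge and its detour form a closed walk on the endpoints of $x$. This walk is flat, and hence even. So $U$ has the same parity as $\overline W$, and is even. ∎

**Lemma 4.** *Every inner cut is a vertex cut of $G$.*

*Proof.* Let $H$ be a component of a window, and let $S$ be a vertex cut of $H$ that avoids the margin. Choose $a$ and $b$ in different components of $H-S$, and let $A$ be the component containing $a$. Let $F$ be the set of edges of $H$ with exactly one end in $A$. Each edge of $F$ has its other end in $S$.

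A flat closed walk that misses $S$ uses no edge of $F$, so it is even. A flat closed walk that meets $S$ stays in the window, because $S$ avoids the margin. It therefore stays in $H$, and it is even because it enters $A$ as often as it leaves $A$. By Lemma 3, all closed walks of $G$ are even.

Consequently all $a$–$b$ paths in $G$ have the same parity. There is such a path in $H$, and it is odd. So every $a$–$b$ path in $G$ uses an edge of $F$, and hence meets $S$. ∎

**Lemma 5.** *If $S$ is a minimum vertex cut of $G$, then some subset of $S$ is an inner cut.*

*Proof.* Fix $s\in S$, and let $a,b$ be neighbours of $s$ in different components of $G-S$. The vertex $s$ lies in $G_i$ for 57 values of $i$. Each vertex of $S$ lies in the margin of $G_i$ for 8 values of $i$, and $|S|\le7$ by (F1). Since $7\cdot8<57$, some window containing $s$ has no vertex of $S$ in its margin.

Let $H$ be the component of this window that contains $s$. As $s$ is not in the margin, $H$ also contains $a$ and $b$. The set $S\cap V(H)$ separates them in $H$, so it is an inner cut. ∎

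### Running time

Constructing $\Lambda$ and sorting its vertices and edges by level takes linear time. Each nonempty window $G_i$ is then handled in two routine steps.

*Step 1: a tree decomposition.* Let $\Lambda_i$ be the subgraph of $\Lambda$ induced by levels $i-1,\dots,i+57$. It contains every vertex of $G_i$ and every crossing on an edge of $G_i$. If it does not contain the root, add a new root adjacent to all vertices of level $i-1$. This preserves planarity, since it amounts to contracting the connected subgraph formed by the lower levels. Now $\Lambda_i$ has a breadth-first tree of depth at most 59, so (F3) gives a tree decomposition of constant width.

In each bag, replace every crossing by its four endpoints, and then discard all vertices not in $G_i$. The bags still have constant size, and every edge of $G_i$ has both ends in some bag. A vertex $v$ of $G_i$ now lies in the bags that previously contained $v$ or a crossing $x$ adjacent to $v$. These bags form a subtree, because the edge $vx$ of $\Lambda_i$ forces the subtrees of $v$ and $x$ to meet. So we have a tree decomposition of $G_i$.

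For each component $H$ of $G_i$, the bags that meet $H$, restricted to $H$, form a tree decomposition of $H$. Each bag is used for only a constant number of components.

*Step 2: a smallest inner cut of $H$.* Call a labelling of vertices by $\mathsf A,\mathsf S,\mathsf B$ *valid* if no edge joins $\mathsf A$ to $\mathsf B$ and no margin vertex is labelled $\mathsf S$. We want a valid labelling of $H$ that uses both $\mathsf A$ and $\mathsf B$, with as few vertices labelled $\mathsf S$ as possible.

This is the usual dynamic program for colouring problems [6, Chapter 7]. Make the decomposition rooted and binary. For each node, each labelling of its bag and each $T\subseteq\{\mathsf A,\mathsf B\}$, consider the valid extensions of the labelling to all vertices in the bags below in which the labels used other than $\mathsf S$ are exactly those in $T$. Store the least number of $\mathsf S$-vertices in such an extension. Each table has constant size. It is computed by combining entries of the children's tables that agree with the bag labelling, counting shared vertices once. Backtracking from the root recovers the cut. (The optimization version of Courcelle's theorem [1] could also be used here.)

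Both steps take time linear in the size of $\Lambda_i$. Each vertex and edge of $\Lambda$ belongs to at most 59 of the graphs $\Lambda_i$, so the total time is linear. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $A$ be the vertex set of one component of $G-S$, and let $B=V(G)\setminus(A\cup S)$. No edge of $G$ joins $A$ to $B$, so (★) gives:

> **(1)** A crossing with no endpoint in $S$ has all its endpoints in $A$ or all its endpoints in $B$.

**The colouring.** Colour an edge of $P$ *red* if it has an end in $A$, or if it joins a vertex of $S$ to a crossing on an edge of $G[A]$. Colour all other edges of $P$ *blue*. All edges at a vertex of $A$ are red, and all edges at a vertex of $B$ are blue. With (1), this gives:

> **(2)** A vertex of $P$ incident with both colours is either in $S$ or is a crossing with an endpoint in $S$.

We need one more property.

> **(3)** If an edge $uv$ of $G-S$ is crossed at $x$ by an edge $wy$, then $xu$, $xv$ and at least one of $xw,xy$ have the same colour.

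If $u,v\in A$, then by (1) one of $w,y$ is outside $B$, and its edge to $x$ is red. If $u,v\in B$, then by (1) one of $w,y$ is outside $A$. In that case $x$ lies on no edge of $G[A]$, so the edge from this vertex to $x$ is blue. This proves (3).

**The fence.** Every face of $\Lambda$ is a triangle with exactly one edge of $P$. Give the triangle the colour of that edge. Let $Z$ be the subgraph formed by the edges of $\Lambda$ that lie between a red triangle and a blue triangle.

Both triangles at an edge of $P$ have the same colour, so $Z\subseteq R$. A vertex of $P$ that lies on $Z$ is incident with edges of both colours, so (2) applies to it. Around any vertex of $\Lambda$ the colour changes an even number of times. Thus all degrees in $Z$ are even, and $Z$ is an edge-disjoint union of cycles.

Choose $a\in A$, $b\in B$, and a curve from $a$ to $b$ in general position with respect to $\Lambda$. The curve starts in a red triangle and ends in a blue one, so it crosses $Z$ an odd number of times. It therefore crosses one of the cycles, say $C$, an odd number of times. Then $a$ and $b$ lie strictly on different sides of $C$, so $C$ is a fence. By (2), the set $X=V(C)\cap V(P)$ satisfies $X\cap V(G)\subseteq S$ and $X\subseteq N_P[S]$.

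**Every vertex of $S$ is next to the fence.** We first show that the ends of any edge $uv$ of $G-S$ lie on the same side of $C$. If the edge is uncrossed, it is disjoint from $C$. If it is crossed at $x$, follow it from $u$ to $v$, but pass around $x$ on the side of the third edge given by (3). This route touches triangles of only one colour, so it misses $C$. It follows that each component of $G-S$ lies on one side of $C$.

Now let $s\in S$. By minimality, $s$ has neighbours $a'$ and $b'$ in the components of $G-S$ containing $a$ and $b$. These neighbours lie on different sides of $C$, so the drawing of the path $a'sb'$ meets $C$. As $C\subseteq R$, it does so at a vertex of $P$. That vertex is $s$ itself or a crossing on $sa'$ or $sb'$. In each case $s\in N_P[X]$. ∎

The diameter bound of [4] follows with the same constant.

**Corollary 6.** *In Theorem 2, any two vertices of $V(C)\cup N_G[S]$ are at distance at most $4|S|$ in $\Lambda$.*

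*Proof.* All distances are taken in $\Lambda$. Successive vertices of $X$ along $C$ are at distance at most 2. Each vertex of $X$ is within distance 1 of $S$, and each vertex of $S$ is within distance 1 of $X$. Hence the graph on $S$ that joins two vertices when their distance is at most 4 is connected. So any two vertices of $S$ are at distance at most $4(|S|-1)$. Finally, every vertex of $V(C)\cup N_G[S]$ is within distance 2 of $S$. ∎
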